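\documentclass[10pt]{amsart}
\usepackage{amsthm, amsfonts, amssymb, amsmath}
\usepackage{lmodern}
\usepackage[margin=3.2cm]{geometry}

\newcommand{\e}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Cstar}{\mathrm{C^*}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Lg}{\mathrm{Lg}}
\newcommand{\Ot}{\mathcal{O}_2}
\DeclareMathOperator{\bsr}{bsr}
\DeclareMathOperator{\tsr}{tsr}
\DeclareMathOperator{\csr}{csr}
\DeclareMathOperator{\gsr}{gsr}
\DeclareMathOperator{\dsr}{dsr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
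\newtheorem{prob}[thm]{Problem}

\begin{document}
\title{Swan's problem for the dimensional stable ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Nica proved that dense and spectral morphisms of Banach algebras preserve the connected and the general stable ranks. Swan's original question, about the Bass stable rank, remained open, as did its analogue for the topological stable rank. We answer both in the negative. A separable $\Cstar$-algebra of infinite stable rank can contain a dense and spectral Banach $*$-subalgebra of Bass stable rank one. For commutative Banach algebras the two Bass stable ranks differ by at most one, and this bound is attained in every rank. For the topological stable rank, the one known inequality is the only constraint.
\end{abstract}

\maketitle

\section{Introduction}
Bass \cite{Bas64} attached a stable rank to every ring, and Rieffel \cite{Rie83} introduced three more for Banach algebras. In the terminology of Nica \cite{Nic11}, the Bass and the topological stable ranks, $\bsr$ and $\tsr$, are \emph{dimensional}, while the connected and the general stable ranks, $\csr$ and $\gsr$, are \emph{homotopical}. All four control stabilization in K-theory. Since a dense and spectral morphism $A\to B$ induces an isomorphism in K-theory, one may expect it to preserve stable ranks as well. Swan \cite[p.~206]{Swa77} raised this question in 1977 for the Bass stable rank, and he proved that $\bsr A\leq \bsr B$.

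The results obtained since then have pointed towards equality. Corach and Su\'arez \cite{CS87} introduced the dense stable rank, and used it to give an estimate in the commutative case. Badea \cite[Thm.~1.1]{Bad98} proved that $\bsr A=\bsr B$ when $B$ is a $\Cstar$-algebra and $A$ is a dense and spectral $*$-subalgebra closed under $C^\infty$-functional calculus. Nica \cite[Thm.~10.3]{Nic11} settled the problem for the homotopical stable ranks: $\csr A=\csr B$ and $\gsr A=\gsr B$, with no further hypotheses.

In this paper we settle the problem for the two remaining stable ranks. Neither is preserved, and we find the best bounds that hold in place of equality. For a dense and spectral morphism $A\to B$, the situation is now as follows.
\[
\begin{tabular}{r|l|l}
 & Banach algebras & commutative Banach algebras\\ \hline
$\csr$, $\gsr$ & preserved \cite{Nic11} & preserved \cite{Nic11}\\
$\bsr$ & $\bsr A=1$, $\bsr B=\infty$ occurs & $\bsr A\leq\bsr B\leq\bsr A+1$, sharp\\
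$\tsr$ & all values $\tsr B\leq\tsr A$ occur & all values $\tsr B\leq\tsr A$ occur
\end{tabular}
\]

Section~\ref{S:ranks} collects the background, and Section~\ref{S:weights} gives a method for building small dense and spectral subalgebras. The main result is in Section~\ref{S:cone}: the unitized cone over the Cuntz algebra $\Ot$, whose stable rank is infinite, has a dense and spectral Banach $*$-subalgebra of Bass stable rank one (Theorem~\ref{T:cone}). Section~\ref{S:comm} treats commutative algebras. There we prove that $\bsr B\leq \bsr A+1$ for every dense morphism (Theorem~\ref{T:plusone}), and that equality occurs for a dense and spectral subalgebra of $C([0,1]^{2n})$, for every $n$ (Theorem~\ref{T:sharp}). In Section~\ref{S:holder} we compute the topological stable rank of H\"older algebras, and we deduce the last row of the table (Corollary~\ref{C:tsr}). Section~\ref{S:final} concerns dense morphisms and inductive limits.

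Along the way we answer Problems 9.3 and 11.3 of \cite{Nic11}, and the first half of its Problem 6.3. We also show that the dense stable rank can differ from the Bass stable rank, a question recorded as open in \cite[\S2]{MW}. One point is left undecided: we do not know whether, for noncommutative algebras, the gap between the two Bass stable ranks can be finite and larger than one (Problem~\ref{P:finite}).

\section{Conventions. Notations}
Banach algebras are complex and unital, and morphisms are unital and continuous. A \emph{Banach subalgebra} of $B$ is a unital subalgebra which is a Banach algebra in a norm of its own, the inclusion being continuous. A morphism $\phi:A\to B$ is \emph{dense} if it has dense range, and \emph{spectral} if $a$ is invertible whenever $\phi(a)$ is. A subalgebra is dense, or spectral, if its inclusion is.

We write $A^\times$ for the invertible group, $r_A$ for the spectral radius, and $\GL_n^0(A)$ for the identity component of $\GL_n(A)$. For $a,c,x\in A^n$ and $f\in A$, we put $c\cdot a=\sum c_ia_i$ and $a+xf=(a_i+x_if)_i$. If $A$ is commutative, then $X_A$ is its maximal ideal space. Finally, $I=[0,1]$, and $\dim$ is the covering dimension, for which our reference is \cite{HW}.

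\section{Stable ranks and spectral morphisms}\label{S:ranks}
A tuple $a\in A^n$ is \emph{unimodular} if $c\cdot a=1$ for some $c\in A^n$. Such tuples form an open set $\Lg_n(A)$, whose components are the orbits of $\GL^0_n(A)$ \cite[Rem.~3.2]{Nic11}.

\begin{defn}
Let $a\in A^n$ and $f\in A$. The tuple $(a,f)$ is \emph{reducible} over $A$ if $a+xf\in\Lg_n(A)$ for some $x\in A^n$. The \emph{Bass stable rank} $\bsr A$ is the least $n\geq1$ such that every element of $\Lg_{n+1}(A)$ is reducible. The \emph{topological stable rank} $\tsr A$ is the least $n\geq 1$ such that $\Lg_n(A)$ is dense in $A^n$. The value is $\infty$ if there is no such $n$.
\end{defn}

The homotopical stable ranks play no part in our proofs, and we refer to \cite[\S3]{Nic11} for them. We use the following standard facts from \cite{Vas71, Rie83, HV84}; see \cite[\S\S3, 5, 8]{Nic11}. One always has $\bsr A\leq\tsr A$, with equality for $\Cstar$-algebras. For a compact space $X$, both ranks of $C(X)$ equal $\lfloor\frac12\dim X\rfloor+1$. Neither rank increases on passing to a quotient, and the rank of a direct sum is the larger of the ranks of the summands.

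In the next theorem, the equalities are due to Nica \cite[Thm.~10.3]{Nic11} and the first inequality is due to Swan \cite[Thm.~2.2]{Swa77}. For the last inequality, see \cite[Thm.~9.1]{Nic11}.

\begin{thm}\label{T:known}
Let $A\to B$ be a dense and spectral morphism. Then $\csr A=\csr B$, $\gsr A=\gsr B$, and $\bsr A\leq\bsr B\leq\tsr B\leq\tsr A$.
\end{thm}

The following routine lemma lets us verify properties of a subalgebra by working in the ambient algebra.

\begin{lem}\label{L:ambient}
Let $A$ be a dense Banach subalgebra of $B$.

a) If $r_A(a)\leq\|a\|_B$ for all $a\in A$, then $A$ is spectral in $B$.

b) If $A$ is spectral in $B$, and $(a,1-c\cdot a)$ is reducible over $B$ for all $a,c\in A^n$, then $\bsr A\leq n$.
\end{lem}

\begin{proof}
a) Let $a\in A\cap B^\times$. Choose $c\in A$ so close to $a^{-1}$ that $1-ca$ and $1-ac$ have $B$-norm less than $1$. Then $ca$ and $ac$ are invertible in $A$, and so is $a$.

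b) Let $(a,f)\in\Lg_{n+1}(A)$, say $c\cdot a+ef=1$ with $c\in A^n$ and $e\in A$. By hypothesis, $y\cdot(a+xef)=1$ for some $x,y\in B^n$. Replace $x$ and $y$ by close approximants from $A^n$. Then $y\cdot(a+xef)$ lies in $A\cap B^\times=A^\times$, so $a+xef\in\Lg_n(A)$.
\end{proof}

\section{Weighted unions}\label{S:weights}
Algebras of holomorphic functions are rigid enough for our purposes, but their spectra are too large. We correct this by taking a weighted union of such algebras, over shrinking domains. The construction is in the spirit of Bernstein's quasi-analytic classes, and of the inverse-closed approximation algebras of Gr\"ochenig and Klotz \cite{GK10}.

\begin{defn}
Let $(B,\|\cdot\|)$ be a Banach algebra. A \emph{scale} in $B$ is a sequence $A_1\subseteq A_2\subseteq\cdots$ of Banach subalgebras $(A_k,\|\cdot\|_k)$ with dense union, such that for every $a\in A_k$ the sequence $(\|a\|_m)_{m\geq k}$ is non-increasing and converges to $\|a\|$. A \emph{weight} is a sequence $\omega$ of real numbers $1=\omega_1\leq\omega_2\leq\cdots$. Given a scale and a weight, put
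\[\|a\|_\omega=\inf\Big\{\sum_k\omega_k\|a_k\|_k\;:\;a=\sum_k a_k \textrm{ in } B,\ a_k\in A_k\Big\},\qquad A_\omega=\{a\in B:\|a\|_\omega<\infty\}.\]
\end{defn}

\begin{prop}\label{P:weights}
For every scale in $B$ and every weight $\omega$, the following hold.

a) $A_\omega$ is a dense and spectral Banach subalgebra of $B$.

b) If $\|a\|_\omega<M$, then for each $k$ there is $s_k\in A_k$ with $\|s_k\|_k<M$ and $\|a-s_k\|\leq M/\omega_{k+1}$.

c) There is a non-increasing sequence of Banach algebra norms on $A_\omega$, each equivalent to $\|\cdot\|_\omega$, which converges pointwise to $\|\cdot\|$.
\end{prop}

\begin{proof}
Summation is a contraction from the weighted $\ell^1$-sum of the $A_k$ into $B$. Its range is $A_\omega$, and $\|\cdot\|_\omega$ is the quotient norm. So $A_\omega$ is a Banach space, it is dense in $B$, and $\|\cdot\|\leq\|\cdot\|_\omega$. If $a_j\in A_j$, $b_k\in A_k$ and $m=\max\{j,k\}$, then
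\[\omega_m\|a_jb_k\|_m\leq\omega_j\|a_j\|_j\;\omega_k\|b_k\|_k.\]
Grouping the terms of a product according to the value of $m$, we see that $A_\omega$ is a Banach algebra.

For b), write $a=\sum a_j$ with $\sum\omega_j\|a_j\|_j<M$, and take $s_k=a_1+\dots+a_k$.

For c), let $\omega^{(m)}$ be the weight obtained from $\omega$ by replacing its first $m$ terms by $1$. Since $\omega^{(m)}\leq\omega\leq\omega_m\,\omega^{(m)}$, the norm $\|\cdot\|_{\omega^{(m)}}$ is a Banach algebra norm on $A_\omega$ equivalent to $\|\cdot\|_\omega$. These norms do not increase with $m$. With $a$ and $s_k$ as above, we have for $m\geq k$
\[\|a\|\leq\|a\|_{\omega^{(m)}}\leq\|s_k\|_m+\sum_{j>k}\omega_j\|a_j\|_j.\]
Letting $m\to\infty$, and then $k\to\infty$, we obtain $\|a\|_{\omega^{(m)}}\to\|a\|$.

The spectral radius is bounded by every Banach algebra norm, so c) gives $r_{A_\omega}(a)\leq\|a\|$. Lemma~\ref{L:ambient} a) completes the proof of a).
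\end{proof}

Part a) puts no restriction on the growth of $\omega$. We are therefore free to make the approximation in b) as fast as we need.

If each $A_k$ is separable, then so is $A_\omega$. If $B$ has an involution which preserves each $A_k$ and its norm, then $A_\omega$ is a Banach $*$-algebra.

\section{The cone over the Cuntz algebra}\label{S:cone}
Throughout this section, $D$ is the Cuntz algebra $\Ot$, and $B$ is its unitized cone:
\[B=\{b\in C(I,D)\;:\;b(0)\in\C1\}.\]

\begin{thm}\label{T:cone}
The $\Cstar$-algebra $B$ has a separable, dense and spectral Banach $*$-subalgebra $A$ such that
\[\bsr A=1,\qquad\bsr B=\infty.\]
\end{thm}

We need the following known properties of $D$.
\begin{itemize}
\item[(O1)] Every hereditary $\Cstar$-subalgebra of $D$ has an approximate unit of projections (Zhang \cite{Zha90}, Brown and Pedersen \cite{BP91}).
\item[(O2)] Any two non-zero idempotents of $D$ are equivalent, and $(pDp)^\times$ is connected for every non-zero projection $p$ (Cuntz \cite{Cun81}; recall that $D$ is purely infinite and simple, with trivial K-theory).
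\item[(O3)] $D\simeq\Ot\otimes\M_{2^\infty}$ (a case of \cite[Thm.~3.8]{KP00}).
\item[(O4)] $\bsr D=\infty$ (\cite[Prop.~6.5]{Rie83}; see also \cite[Prop.~3.11]{Nic11}).
\end{itemize}
Since $D$ is a quotient of $B$, property (O4) gives $\bsr B=\infty$.

The proof has two steps. We first show that a pair $(a,1-ca)$ is reducible over $B$ unless $1-ca$ or $1-ac$ vanishes at some $t>0$. We then construct $A$ so that its non-zero elements never vanish at any $t>0$.

\subsection{Reducible pairs}
It is known that purely infinite simple algebras satisfy a weak form of stable rank one; see Ara, Pedersen and Perera \cite{APP00}. We need a version which also describes the set of solutions.

\begin{lem}\label{L:fibre}
Let $a,c\in D$ be such that $f=1-ca$ and $g=1-ac$ are both non-zero. Then the set $S=\{x\in D: a+xf\in D^\times\}$ is non-empty and path-connected.
\end{lem}

\begin{proof}
Let $L$ be the closure of $Df$. Apply (O1) to $L\cap L^*$: for any given $y\in L$, there are non-zero projections $p\in L$ with $\|y(1-p)\|$ arbitrarily small. Put $G=D^\times\cap(a+L)$.

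\emph{The set $G$ is non-empty.} Choose a non-zero projection $p\in L$ such that $q=1-p$ and $\e=\|fq\|$ satisfy $\e\leq\frac12$ and $2\e\|a\|\|c\|<\|g\|$. Then $qcaq=q-qfq$ has an inverse $z$ in $qDq$, with $\|z\|\leq2$. Put $v=aq$ and $w=zc$. Then $wv=q$, and $e=vw$ is an idempotent. If we had $e=1$, then the identity $ga=af$ would give $g=gvw=afqw$, whence $\|g\|\leq2\e\|a\|\|c\|$. So $1-e\neq0$.

By (O2), there are $v'\in(1-e)Dp$ and $w'\in pD(1-e)$ with $w'v'=p$ and $v'w'=1-e$. The products $vw'$, $v'w$, $wv'$ and $w'v$ all vanish, so $v+v'$ is invertible, with inverse $w+w'$. Since $v+v'-a=v'-ap\in Dp\subseteq L$, we have $v+v'\in G$.

\emph{The set $G$ is path-connected.} Let $u_0,u_1\in G$, and write $u_0^{-1}u_1=1+y$ with $y\in L$. It suffices to join $1+y$ to $1$ in $D^\times\cap(1+L)$, and then to multiply on the left by $u_0$. Choose a non-zero projection $p\in L$ for which the segment from $1+y$ to $1+yp$ lies in $D^\times$, and put $q=1-p$. Next follow the path
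\[1+(p+\lambda q)yp,\qquad 1\geq\lambda\geq0.\]
Recall that $1+st$ is invertible if and only if $1+ts$ is. Hence each point of this path is invertible if and only if $1+pyp$ is, and this is the case because $1+yp$ is invertible. Finally, $1+pyp$ is joined to $1$ in $q+(pDp)^\times$, by (O2). All three paths lie in $1+L$.

Now $S$ is the preimage of $G$ under the affine map $x\mapsto a+xf$, whose range is dense in $a+L$. As $G$ is open in $a+L$, the set $S$ is non-empty. Given $x_0,x_1\in S$, join their images by a path in $G$. Approximate this path by a polygonal path in $G$ having the same endpoints and having its vertices in $a+Df$. Lifting the vertices gives a polygonal path in $S$ from $x_0$ to $x_1$.
\end{proof}

\begin{lem}\label{L:section}
Let $a,c\in B$, and assume that neither $1-ca$ nor $1-ac$ vanishes at any point of $(0,1]$. Then $(a,1-ca)$ is reducible over $B$.
\end{lem}

\begin{proof}
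Put $f=1-ca$ and $S_t=\{x\in D:a(t)+xf(t)\in D^\times\}$. For $t>0$, the set $S_t$ is non-empty and path-connected by Lemma~\ref{L:fibre}. The set $S_0$ contains a scalar, because the scalars $a(0)$ and $f(0)$ are not both zero. Also, $\{(t,x):x\in S_t\}$ is open in $I\times D$. By compactness, there are a partition $0=t_0<\dots<t_l=1$ and elements $x_1,\dots,x_l\in D$, with $x_1$ scalar, such that $x_j\in S_t$ for all $t\in[t_{j-1},t_j]$.

For $0<j<l$, choose a path from $x_j$ to $x_{j+1}$ in $S_{t_j}$. For small $\delta>0$, this path lies in $S_t$ for all $t\in[t_j,t_j+\delta]$. Let $x(t)$ run through the path on $[t_j,t_j+\delta]$. Let it equal $x_{j+1}$ on $[t_j+\delta,t_{j+1}]$, and $x_1$ on $[0,t_1]$. Then $x\in B$, and $a+xf$ is invertible at every point of $I$, hence in $B$.
\end{proof}

\subsection{A quasi-analytic subalgebra}
We use the algebra $\M_{2^\infty}$ to arrange that a single value $a(t)$ records a holomorphic function on a whole interval. The connecting maps that arise are diagonal maps of a kind familiar from the theory of AH algebras; compare R{\o}rdam \cite{Ror04}.

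\begin{prop}\label{P:quasi}
There is a separable, dense and spectral Banach $*$-subalgebra $A$ of $B$, of the form $A_\omega$, such that no non-zero element of $A$ vanishes at any point of $(0,1]$.
\end{prop}

\begin{proof}
By (O3), we may write $D=\Ot\otimes\M_2\otimes\M_2\otimes\cdots$. Let $D_k=\Ot\otimes\M_2^{\otimes k}\subseteq D$, and let $e_j$ be a rank-one projection in the $j$-th copy of $\M_2$. Put
\[\gamma_k=\exp\Big(-\sum_{j>k}2^{-j}e_j\Big).\]
By binary expansion, the spectrum of $\gamma_k$ is the interval $\Sigma_k=[\exp(-2^{-k}),1]$. As $\gamma_k$ lies in the tensor factor complementary to $D_k$, the $\Cstar$-algebra generated by $D_k$ and $\gamma_k$ is $C(\Sigma_k,D_k)$. For a continuous map $F:I\to D_k$ and $t\in I$, let $(\iota_kF)(t)\in D$ be the element corresponding to the function $s\mapsto F(ts)$ on $\Sigma_k$. Then $\iota_k:C(I,D_k)\to C(I,D)$ is an isometric $*$-homomorphism, and
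\begin{equation}\label{E:norm}
\|(\iota_kF)(t)\|=\max_{s\in t\Sigma_k}\|F(s)\|.
\end{equation}
On polynomials, $\iota_k$ is the substitution $t\mapsto t\gamma_k$.

\emph{The scale.} Let $U_k=\{z\in\C:\dist(z,I)\leq1/k\}$. Let $H_k$ be the algebra of continuous maps $F:U_k\to D_k$ which are holomorphic in the interior and satisfy $F(0)\in\C1$. By the identity theorem, such an $F$ is determined by $\iota_kF$. Put
\[A_k=\iota_k(H_k)\subseteq B,\qquad\|\iota_kF\|_k=\max_{z\in U_k}\|F(z)\|.\]
This is a separable Banach $*$-subalgebra of $B$; its involution corresponds to $F(z)\mapsto F(\bar z)^*$.

With $\lambda=\exp(-2^{-k-1})$, we have $\gamma_k=(1-e_{k+1}+\lambda e_{k+1})\gamma_{k+1}$. Hence $\iota_kF=\iota_{k+1}F'$, where
\[F'(z)=F(z)(1-e_{k+1})+F(\lambda z)e_{k+1}.\]
This is immediate for polynomials, and it follows in general by uniform approximation on $I$. Each $U_m$ is convex and contains $0$, so $\lambda U_m\subseteq U_m$. Therefore $F'\in H_{k+1}$, and $F$ and $F'$ have the same maximum norm on $U_m$ for every $m>k$. By induction, $A_k\subseteq A_m$ for $m\geq k$, and
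\[\|\iota_kF\|_m=\max_{U_m}\|F\|\;\searrow\;\max_I\|F\|=\|\iota_kF\|\qquad(m\to\infty).\]
The polynomials with coefficients in $\bigcup D_k$ and with scalar constant term are dense in $B$. Such a polynomial $F$ belongs to $H_k$ for all large $k$, and $\iota_kF\to F$ because $\gamma_k\to1$. Thus $(A_k)$ is a scale in $B$.

\emph{The weight.} We claim that for each $k$ there is $\eta_k\in(0,1/k]$ such that, for $s\in A_k$ and $t\in[1/k,1]$,
\begin{equation}\label{E:small}
\|s\|_k\leq1\ \textrm{ and }\ \|s(t)\|\leq\eta_k\quad\Longrightarrow\quad\|s\|\leq1/k.
\end{equation}
Suppose not. By \eqref{E:norm} and the Hahn--Banach theorem, there are $t_j\in[1/k,1]$ and scalar holomorphic functions $\varphi_j$ on the interior of $U_k$ such that
\[|\varphi_j|\leq1,\qquad\max_{t_j\Sigma_k}|\varphi_j|\to0,\qquad\max_I|\varphi_j|>1/k.\]
By Montel's theorem, we may assume that $t_j\to t$ and that $\varphi_j\to\varphi$ locally uniformly. Then $\varphi$ vanishes on the non-degenerate interval $t\Sigma_k$, but not on all of $I$. This is impossible, and the claim is proved.

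Choose a weight with $\omega_{k+1}\geq1/\eta_k$ for all $k$, and put $A=A_\omega$. By Proposition~\ref{P:weights} and the comment after it, $A$ is a separable, dense and spectral Banach $*$-subalgebra of $B$. Suppose that $a\in A$ vanishes at some $t>0$. After scaling, $\|a\|_\omega<1$. Proposition~\ref{P:weights} b) gives $s_k\in A_k$ with $\|s_k\|_k<1$ and $\|a-s_k\|\leq\eta_k$. In particular, $\|s_k(t)\|\leq\eta_k$. For $k\geq1/t$, \eqref{E:small} yields $\|s_k\|\leq1/k$, and so $\|a\|\leq2/k$. Hence $a=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:cone}]
Let $A$ be as in Proposition~\ref{P:quasi}, and let $a,c\in A$. By Lemma~\ref{L:ambient} b), it suffices to show that $(a,1-ca)$ is reducible over $B$. If $ca=1$, then $a$ is itself unimodular. If $ac=1$, then $1-ca$ is a continuous path of idempotents starting at $0$, so again $ca=1$. In the remaining case, $1-ca$ and $1-ac$ are non-zero elements of $A$. They vanish nowhere on $(0,1]$, and Lemma~\ref{L:section} applies.
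\end{proof}

\begin{rem}
Taking the direct sum of both algebras with $C(I^{2p-2})$, we obtain $\bsr A=p$ and $\bsr B=\infty$ for any prescribed $p$. Theorem~\ref{T:cone} also shows that the assumption on $C^\infty$-functional calculus cannot be removed from Badea's theorem.
\end{rem}

\section{Commutative Banach algebras}\label{S:comm}
The \emph{dense stable rank} $\dsr A$ of a commutative Banach algebra $A$, due to Corach and Su\'arez \cite{CS87}, is the least $m$ such that $\phi(\Lg_m(A))$ is dense in $\Lg_m(B)$ for every dense morphism $\phi:A\to B$. It satisfies $\bsr A\leq\dsr A\leq\tsr A$; we follow the account of Mortini and Wick \cite[\S2]{MW}. In this section we show that $\dsr A$ exceeds $\bsr A$ by at most one, and that it can do so.

\subsection{The upper bound}
The following estimate belongs to the circle of ideas of \cite{CS87}, but we have not seen it stated.

\begin{thm}\label{T:plusone}
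Let $A$ be a commutative Banach algebra. Then $\dsr A\leq\bsr A+1$, and $\bsr B\leq\bsr A+1$ for every dense morphism $A\to B$.
\end{thm}

We use Novodvorskii's theorem (\cite{Nov67}; see also \cite{Tay76} and \cite[\S6]{Nic11}): for a commutative Banach algebra $A$ and $m\geq1$, the Gelfand transform induces a bijection from the set of components of $\Lg_m(A)$ onto the set of homotopy classes of maps $X_A\to\C^m\setminus\{0\}$. In the next lemma, we do not distinguish between elements of $A$ and their Gelfand transforms.

\begin{lem}\label{L:extend}
Let $A$ be commutative, with $\bsr A=n<\infty$, and let $K\subseteq X_A$ be closed. Let $a,c\in A^n$ and $b,d\in A$ satisfy $|1-c\cdot a-db|\leq\frac18$ on $K$. Then the map $(a,b):K\to\C^{n+1}\setminus\{0\}$ is homotopic to the restriction of a continuous map $X_A\to\C^{n+1}\setminus\{0\}$.
\end{lem}

\begin{proof}
Put $C=1+2\|c\cdot a\|_\infty$, and choose $M>0$ with $C\|d\|_\infty/M\leq\frac18$. Approximating $\log(1+iMt)$, we find a polynomial $P$ such that
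\[|e^{P(t)}-(1+iMt)|\leq\tfrac12\qquad\textrm{for all real $t$ with }|t|\leq\|b\|_\infty.\]
Put $g=e^{P(b)}-2c\cdot a\in A$. The tuple $(a,g)$ is unimodular, so $a+xg\in\Lg_n(A)$ for some $x\in A^n$. At the points of $X_A$ where $b$ is real, we have
\begin{equation}\label{E:real}
|\re g-1+2\re(c\cdot a)|\leq\tfrac12,\qquad|\im g-Mb|\leq C.
\end{equation}
For $s\in[0,1]$, define $\Phi_s:X_A\to\C^n\times\C$ by
\[\Phi_s=\big(a+s\max\{\re g,0\}\,x,\;\;s\im g+(1-s)\re b+i\im b\big).\]
Then $\Phi_0=(a,b)$. We show that $\Phi_1$ has no zero in $X_A$, and that no $\Phi_s$ has a zero in $K$.

At a zero of $\Phi_1$, both $b$ and $g$ are real. If $g\geq0$ there, then the first component of $\Phi_1$ is $a+xg$, which is not zero. If $g<0$, then the first component is $a$. So $a=0$, and \eqref{E:real} gives $g\geq\frac12$, a contradiction.

At a zero of $\Phi_s$ in $K$, the value of $b$ is real and $b\im g\leq0$. Hence $M|b|\leq|\im g-Mb|\leq C$. It follows that $|db|\leq\frac18$, and so $|1-c\cdot a|\leq\frac14$. In particular $a\neq0$, while $\re g\leq0$ by \eqref{E:real}. The first component of $\Phi_s$ is then $a$, again a contradiction.
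\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:plusone}]
We may assume that $n=\bsr A$ is finite. Put $m=n+1$. Let $\phi:A\to B$ be a dense morphism, and let $K\subseteq X_A$ be the image of $X_B$ under the dual map.

Let $\beta\in\Lg_m(B)$. The component of $\beta$ is open, so it contains $\phi(a,b)$ for some $(a,b)\in A^n\times A$. By density, there are $c\in A^n$ and $d\in A$ with $\|1-\phi(c\cdot a+db)\|\leq\frac18$. By Lemma~\ref{L:extend} and Novodvorskii's theorem for $A$, some $\alpha\in\Lg_m(A)$ is homotopic to $(a,b)$ as a map $K\to\C^m\setminus\{0\}$. By Novodvorskii's theorem for $B$, the tuple $\phi(\alpha)$ lies in the component of $\beta$. Thus $\beta=u\,\phi(\alpha)$ with $u\in\GL_m^0(B)$. Being a product of exponentials, $u$ is a limit of elements of $\phi(\GL_m^0(A))$. So $\beta$ lies in the closure of $\phi(\Lg_m(A))$, which proves that $\dsr A\leq m$.

Now let $(\beta,f)\in\Lg_{m+1}(B)$, and let $J$ be the closure of $Bf$. If $J=B$, then $f$ is invertible and $(\beta,f)$ is reducible. Otherwise, apply the previous paragraph to the dense morphism $A\to B/J$. It shows that the class of $\beta$ lies in the $\GL_m^0(B/J)$-orbit of the class of some element of $\Lg_m(B)$. Since $\GL_m^0(B)$ maps onto $\GL_m^0(B/J)$, the set $\beta+J^m$ meets $\Lg_m(B)$. As $\Lg_m(B)$ is open, $\beta+xf\in\Lg_m(B)$ for some $x\in B^m$. Hence $\bsr B\leq m$.
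\end{proof}

\subsection{Sharpness}
The zero set of a real function may have codimension one, whereas that of a generic complex function has codimension two. This difference is enough to lower the Bass stable rank.

\begin{thm}\label{T:sharp}
For every $n\geq1$, there is a dense and spectral Banach subalgebra $A$ of $C(I^{2n})$, of the form $A_\omega$, such that
\[\bsr A=n,\qquad\bsr C(I^{2n})=\dsr A=n+1.\]
\end{thm}

The generators of $A$ come from a category argument, modeled on Hurewicz's theorem on the fibers of generic maps. For a sequence $h=(h_k)$ in $C(X)$, we write $h^{(k)}=(h_1,\dots,h_k):X\to\C^k$.

\begin{lem}\label{L:generic}
Let $X=I^d$ with $d\geq2$. There is a dense sequence $(h_k)$ in $C(X)$ with the following property. If $F$ is holomorphic, and not identically zero, on a connected open neighborhood of $h^{(k)}(X)$, then the zero set of $F\circ h^{(k)}$ has dimension at most $d-2$.
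\end{lem}

\begin{proof}
For $h\in C(X)^\N$, $j\leq k$, and a Lipschitz function $g:\C^{k-1}\to\C$, consider the compact set
\[Z(h,g)=\{x\in X:h_j(x)=g(h_1(x),\dots,h_{j-1}(x),h_{j+1}(x),\dots,h_k(x))\}.\]
Call a subset of $X$ \emph{$m$-thin} if it is covered by finitely many open subsets of $X$ of diameter less than $1/m$, no $d$ of which have a common point. A compact subset has dimension at most $d-2$ if and only if it is $m$-thin for all $m$. Fix positive integers $j\leq k$, $L$ and $m$. Let $\mathcal G$ be the family of $L$-Lipschitz functions $g$ with $|g(0)|\leq L$, and let $V$ be the set of those $h$ for which $Z(h,g)$ is $m$-thin for all $g\in\mathcal G$.

\emph{The set $V$ is open.} Suppose that sequences $h^i\notin V$ converge to $h\in V$, and let $g_i\in\mathcal G$ be such that $Z(h^i,g_i)$ is not $m$-thin. By the Arzel\`a--Ascoli theorem, we may assume that $g_i\to g\in\mathcal G$ locally uniformly. Then every open neighborhood of $Z(h,g)$ contains $Z(h^i,g_i)$ for large $i$. Since $Z(h,g)$ is $m$-thin, this is a contradiction.

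\emph{The set $V$ is dense.} It suffices to approximate a sequence $h$ in which $h_1,\dots,h_k$ are Lipschitz. Let $\e>0$, let $N$ be a positive integer, and put $\sigma(t)=\dist(t,2\Z)$. Form $h'$ from $h$ by adding to $h_j$ the function
\[\psi(x)=\e\big(\sigma(Nx_1)+i\sigma(Nx_2)\big).\]
For $g\in\mathcal G$ we have $Z(h',g)=\{\psi=G\}$, where $G$ is $L'$-Lipschitz for a constant $L'$ independent of $g$ and $N$. Take $N>L'/\e$. Divide $I^2$ into $N^2$ equal closed squares $Q$. If $x,y\in Q\times I^{d-2}$ have the same last $d-2$ coordinates, then $|\psi(x)-\psi(y)|=\e N|x-y|$. So the compact set $Z(h',g)\cap(Q\times I^{d-2})$ projects injectively into $I^{d-2}$. By the sum theorem for closed sets, $\dim Z(h',g)\leq d-2$. Thus $h'\in V$, and $h'$ is close to $h$ when $\e$ is small.

The sequences that are dense in $C(X)$ also form a residual subset of $C(X)^\N$. By Baire's theorem, there is a dense sequence $h$ such that $\dim Z(h,g)\leq d-2$ for all $j\leq k$ and all Lipschitz $g$.

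Now let $F$ be as in the statement. At each of its zeros, $F$ vanishes to finite order. So the zero set of $F$ is covered by the countably many sets $\{\partial^\nu F=0,\ \partial_j\partial^\nu F\neq0\}$, where $\nu$ is a multi-index and $j\leq k$. By the implicit function theorem, each of these is locally the graph of a holomorphic function expressing $z_j$ in terms of the other variables. On a small closed polydisk such a function is Lipschitz, and so it extends to a Lipschitz function on $\C^{k-1}$. Hence the zero set of $F\circ h^{(k)}$ is contained in a countable union of sets $Z(h,g)$. The countable sum theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sharp}]
Let $X=I^{2n}$, and let $(h_k)$ be given by Lemma~\ref{L:generic}. Let $\Omega_k\subseteq\C^k$ be the open $1/k$-neighborhood of $h^{(k)}(X)$ for the maximum norm. It is connected, since $X$ is. Put
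\[A_k=\{F\circ h^{(k)}:F\in H^\infty(\Omega_k)\},\qquad\|F\circ h^{(k)}\|_k=\sup_{\Omega_k}|F|.\]
By Lemma~\ref{L:generic}, $F\circ h^{(k)}$ determines $F$, so the norm is well defined. For $m\geq k$, the projection of $\Omega_m$ to $\C^k$ is the $1/m$-neighborhood of $h^{(k)}(X)$. Also, $\bigcup A_k$ contains every $h_k$. It follows that $(A_k)$ is a scale in $C(X)$.

Let $R$ be the set of those $(a,c)\in C(X)^n\times C(X)^n$ for which $(a,1-c\cdot a)$ is reducible over $C(X)$. This set is open. We claim that it contains $A_k^n\times A_k^n$. Let $a,c\in A_k^n$, and put $f=1-c\cdot a$. If $f=0$, then $a$ is unimodular. Otherwise, the zero set $Z$ of $f$ has dimension at most $2n-2$. The map $a:Z\to\C^n\setminus\{0\}\simeq S^{2n-1}$ is then null-homotopic \cite[Thm.~VI.6]{HW}. By Borsuk's homotopy extension theorem, it extends to some $u\in\Lg_n(C(X))$. The entries of $u-a$ vanish on $Z$, so they lie in the closure of $C(X)f$. Hence $a+xf$ is unimodular for some $x$, as claimed.

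By Montel's theorem, the closed ball $E_k$ of radius $k$ in $A_k$ is compact in $C(X)$. So there is $\e_k>0$ such that $R$ contains every $2n$-tuple whose entries are within $\e_k$ of $E_k$. Choose a weight with $\omega_{k+1}\geq k/\e_k$ for all $k$, and put $A=A_\omega$. Given $a,c\in A^n$, take $k$ larger than the $\omega$-norms of all their entries. Proposition~\ref{P:weights} b) shows that $(a,c)\in R$. Thus $\bsr A\leq n$, by Lemma~\ref{L:ambient} b). As $\bsr C(X)=n+1$, Theorem~\ref{T:plusone} gives $\bsr A=n$ and $\dsr A\leq n+1$.

Finally, restriction to the sphere $\partial X$ is a dense morphism $A\to C(\partial X)$. It sends $\Lg_n(A)$ to null-homotopic maps $\partial X\to\C^n\setminus\{0\}$, and these are not dense in $\Lg_n(C(\partial X))$. Together with $\dsr A\geq\bsr A$, this gives $\dsr A=n+1$.
\end{proof}

Combining Theorems~\ref{T:known}, \ref{T:plusone} and \ref{T:sharp}, we obtain a complete answer in the commutative case.

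\begin{cor}
Let $1\leq p,q\leq\infty$. There is a dense and spectral morphism $A\to B$ of commutative Banach algebras with $\bsr A=p$ and $\bsr B=q$ if and only if $p\leq q\leq p+1$.
\end{cor}

\begin{rem}
In \cite[Rem.~9.4]{Nic11}, a theorem of Vaserstein \cite[Thm.~7]{Vas71} is quoted as giving $\bsr C(X)\leq\bsr A$ for every dense subalgebra $A$ of $C(X)$. Theorem~\ref{T:sharp} shows that this formulation needs an additional hypothesis. It is enough that $A$ be self-adjoint, by the following classical argument. Let $n=\bsr A$, $a\in A^n$ and $\e>0$, and put $f=\e^2-|a|^2\in A$. Then $(a,f)$ is unimodular, so some $u=a+xf$ has no zeros. Replacing $a$ by $\e u/|u|$ on $\{|a|\leq\e\}$ produces a continuous tuple without zeros, within $2\e$ of $a$. Hence $\tsr C(X)\leq n$. In particular, commutative $\Cstar$-algebras admit no self-adjoint example like the one in Theorem~\ref{T:cone}.
\end{rem}

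\section{H\"older algebras}\label{S:holder}
For $0<\alpha\leq1$, let $C^\alpha(I)$ be the algebra of complex $\alpha$-H\"older functions on $I$, normed by the sum of the supremum norm and the H\"older seminorm. It is a dense and spectral Banach $*$-subalgebra of $C(I)$, and $\tsr C(I)=1$.

\begin{thm}\label{T:holder}
If $1/(2\alpha)$ is not an integer, then $\tsr C^\alpha(I)=\lfloor1/(2\alpha)\rfloor+1$.
\end{thm}

For the lower bound, we construct a H\"older curve which still passes through the origin after any small perturbation. The mechanism is the stable covering property of overlapping self-similar sets, familiar from the blenders of Bonatti and D\'iaz \cite{BD96}.

\begin{proof}
Put $n=\lfloor1/(2\alpha)\rfloor$, so that $2n<1/\alpha<2n+2$. A tuple over $C^\alpha(I)$ is unimodular if and only if its entries have no common zero. The range of any $a\in C^\alpha(I)^{n+1}$ has Hausdorff dimension at most $1/\alpha$, so it has empty interior in $\C^{n+1}$. Hence $a-\lambda$ is unimodular for arbitrarily small $\lambda\in\C^{n+1}$, and $\tsr C^\alpha(I)\leq n+1$.

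For the lower bound, we may assume that $n\geq1$. Identify $\C^n$ with $\R^{2n}$, under the maximum norm. For an integer $N\geq2$, put
\[\Lambda=\{-N,\dots,N\}^{2n},\qquad\ell=(2N+1)^{2n},\qquad\rho=N^{-1/\alpha}.\]
Since $1/\alpha>2n$, we can fix $N$ so that $2\ell\rho\leq1$. Then $\sum_{k\geq1}2(\ell-1)\rho^k\leq1$. Choose a bijection $\kappa:\Lambda\to\{0,\dots,\ell-1\}$, and define $\tau:\Lambda^\N\to I$ by $\tau(\xi)=\sum_{k\geq1}2\kappa(\xi_k)\rho^k$. If $\xi$ and $\xi'$ first differ in the $k$-th place, then $\rho^k\leq|\tau(\xi)-\tau(\xi')|\leq\rho^{k-1}$, that is,
\begin{equation}\label{E:cantor}
N^{-k}\leq|\tau(\xi)-\tau(\xi')|^\alpha\leq N^{1-k}.
\end{equation}
By the first inequality, the formula
\[a(\tau(\xi))=\sum_{k\geq1}N^{-k}\xi_k\]
defines an $\alpha$-H\"older map from the range of $\tau$ to $\R^{2n}$. Extend it, one real coordinate at a time, to $a\in C^\alpha(I)^n$.

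Let $b\in C^\alpha(I)^n$ satisfy $|b|\leq1$ and $|b(s)-b(t)|\leq|s-t|^\alpha/(2N)$. We show that $a+b$ has a zero. We choose $\xi_1,\xi_2,\ldots\in\Lambda$ inductively, so that
\[y_k=(a+b)\big(\tau(\xi_1,\dots,\xi_k,0,0,\dots)\big)\quad\textrm{satisfies}\quad|y_k|\leq N^{-k}.\]
For $k=0$ this holds because $|b|\leq1$. If it holds for $k$, then $N^{k+1}y_k\in[-N,N]^{2n}$, and so there is $\xi_{k+1}\in\Lambda$ with $|y_k+N^{-k-1}\xi_{k+1}|\leq\frac12N^{-k-1}$. Appending this digit changes the value of $a$ by $N^{-k-1}\xi_{k+1}$. By \eqref{E:cantor}, it changes the value of $b$ by at most $\frac12N^{-k-1}$. Therefore $|y_{k+1}|\leq N^{-k-1}$. In the limit, $(a+b)(\tau(\xi))=0$.

So $a$ is not in the closure of $\Lg_n(C^\alpha(I))$. The same then holds for smaller lengths, since a dense set of unimodular tuples stays dense when arbitrary entries are appended. Hence $\tsr C^\alpha(I)\geq n+1$.
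\end{proof}

\begin{cor}\label{C:tsr}
For all $1\leq r\leq s\leq\infty$, there are a commutative $\Cstar$-algebra $B$ and a dense and spectral Banach $*$-subalgebra $A$ of $B$ with $\tsr B=r$ and $\tsr A=s$.
\end{cor}

\begin{proof}
Suppose first that $r=1$. For finite $s$, take $A=C^{1/(2s-1)}(I)$ and $B=C(I)$. For $s=\infty$, let $A$ and $B$ be the unitizations of the $c_0$-sums $\bigoplus_kC^{1/(2k-1)}(I)$ and $\bigoplus_kC(I)$. Then $A$ is dense and spectral in $B$, and $X_B$ is one-dimensional. Every $C^{1/(2k-1)}(I)$ is a quotient of $A$, so $\tsr A=\infty$.

For finite $r>1$, add the direct summand $C(I^{2r-2})$ to both algebras. For $r=\infty$, take $A=B=C(I^\N)$.
\end{proof}

\begin{rem}
The Gelfand transform of $C^\alpha(I)$ is its inclusion in $C(I)$. So Theorem~\ref{T:holder} disproves the inequality $\tsr A\leq\tsr C(X_A)$, which Corach and Su\'arez \cite{CS88} asked about and which is the first half of \cite[Problem~6.3]{Nic11}. We do not address the version for uniform algebras \cite[\S3]{DF08}, nor the opposite inequality.

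Note also that $C^\alpha(I)$ is closed under $C^\infty$-functional calculus, and that $\bsr C^\alpha(I)=1$ by Theorem~\ref{T:known}. Thus Badea's theorem has no analogue for the topological stable rank. Nor does the equality $\bsr=\tsr$ of Herman and Vaserstein \cite{HV84} pass to smooth subalgebras of $\Cstar$-algebras.
\end{rem}

\section{Dense morphisms and inductive limits}\label{S:final}
The topological stable rank cannot increase along a dense morphism, and the topological stable rank of an inductive limit is at most the lower limit of the ranks of its terms \cite[Thms.~9.1 and 11.2]{Nic11}. Problems 9.3 and 11.3 of \cite{Nic11} ask whether the Bass stable rank has these two properties. It has neither.

\begin{cor}
a) There is an injective dense morphism $A\to\Ot$ such that $\bsr A=\csr A=\gsr A=1$.

b) The unitized cone over $\Ot$ is the inductive limit of a sequence of Banach algebras of Bass stable rank $1$, with contractive connecting morphisms. Likewise, $C(I^{2n})$ is such a limit of commutative Banach algebras of Bass stable rank $n$.
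\end{cor}

\begin{proof}
a) Let $A\subseteq B$ be as in the proof of Theorem~\ref{T:cone}. Evaluation at $t=1$ is dense, and it is injective on $A$ by Proposition~\ref{P:quasi}. The cone $B$ is homotopy equivalent to $\C$, so $\csr B=\gsr B=1$ by \cite[Thm.~4.1]{Nic11}. By Theorem~\ref{T:known}, the same holds for $A$.

b) Let $A=A_\omega\subseteq B$ be as in Theorem~\ref{T:cone} or Theorem~\ref{T:sharp}. Equip $A$ with the successive norms of Proposition~\ref{P:weights} c), and take the identity as connecting morphism. Every term has Bass stable rank $\bsr A$. The inductive limit is the completion of $A$ in the limit norm, which is $B$.
\end{proof}

All four stable ranks of $\Ot$ are infinite. So part a) also shows that, in Nica's estimates $\csr B\leq\max\{\csr A,\tsr A\}$ and $\gsr B\leq\max\{\gsr A,\tsr A\}$ for dense morphisms \cite[Thm.~9.5]{Nic11}, one cannot replace $\tsr A$ by any finite-valued function of $\bsr A$.

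Across dense and spectral morphisms, we have realized the pairs $(\bsr A,\bsr B)=(p,q)$ with $q=p$, $q=p+1$ or $q=\infty$, and the pairs with $q<p$ are excluded by Swan's inequality. Our proof of Theorem~\ref{T:plusone} depends on commutativity, while that of Theorem~\ref{T:cone} depends on a purely infinite quotient. Neither decides the remaining cases.

\begin{prob}\label{P:finite}
Let $A\to B$ be a dense and spectral morphism with $\bsr B<\infty$. Must $\bsr B\leq\bsr A+1$?
\end{prob}

\end{document}
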